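\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{qn}{Question}

\begin{document}
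\title[One-cycles at the characteristic]{On the integral Tate conjecture for one-cycles at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ over a finite field $k$ of odd characteristic $p$. Suppose that $H^2(X,W\sO_X)$ is free of finite rank, for example that $H^2(X,\sO_X)=0$. We show that $H^{2d-2}(X,\Z_p(d-1))$ is generated by classes coming from surfaces. The Tate conjecture for surfaces therefore implies the integral Tate conjecture for one-cycles on $X$ at the prime $p$, over $k$ itself. No ordinarity or liftability is assumed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over a finite field $k$ of characteristic $p$. The integral Tate conjecture for one-cycles asserts that
\begin{equation}\label{cl}
CH_1(X)\otimes\Z_l\to H^{2d-2}(X,\Z_l(d-1))
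\end{equation}
is surjective. By Saito and Colliot-Th\'el\`ene \cite{saito,ct}, it governs the local-global principle for zero-cycles over global function fields. See \cite{ctsz,ctk} for background.

For $l\ne p$, Schoen deduced its analogue over $\bar k$ from the Tate conjecture for divisors on surfaces \cite{schoen}. Under the same hypothesis, Scavia and Suzuki recently proved that \eqref{cl} is surjective for almost all $l$, when $p$ is odd and $X$ lifts to $W(k)$ \cite[Th.~1.2]{ss}. Tian and Xu proved it unconditionally, for all $l\neq p$, for separably rationally connected fibrations over curves \cite[Th.~1.3]{tx}. These results leave out $l=p$, which is needed to obtain zero-cycles of degree one.

We treat the prime $l=p$, assuming that $p$ is odd and that
\begin{equation}\label{star}\tag{$*$}
\text{the Picard scheme of $X$ is smooth and $\Br(X_{\bar k})[p]$ is finite.}
\end{equation}
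This holds if $H^2(X,W\sO_X)$ is free of finite rank. In particular it holds whenever $H^2(X,\sO_X)=0$, hence for every smooth complete intersection of dimension $\ge3$. It imposes nothing on the slopes in degree $3$. We prove unconditionally that the target of \eqref{cl} is then generated by classes from surfaces (Theorem~\ref{t2}). For these varieties the conjecture is thus equivalent to the Tate conjecture for surfaces of finite height (Theorem~\ref{t3}). An application to zero-cycles is Corollary~\ref{c1}. We do not treat $p=2$, nor varieties which fail \eqref{star}.

As in Schoen's proof, we apply \v Cebotarev's theorem to a family of surfaces in a threefold. For $l\ne p$ the monodromy is generated by Picard--Lefschetz reflections. At $p$, flat cohomology classes also ramify, and acquire poles, where the height of the formal Brauer group jumps. If it jumps along the discriminant, even the reflections are missing.

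We get round this in two steps. First we impose nodes one at a time until the height stops jumping (Proposition~\ref{p3}). This restores the reflections. Then we show that a class fixed by all of them comes from the threefold (Theorem~\ref{t1}). Otherwise it has a pole, whose leading term is an exact $2$-form vanishing at almost all the nodes of some very nodal surface, and such forms come from the threefold (Proposition~\ref{p1}).

The link between exact forms and height strata is familiar for K3 surfaces \cite{gk}. Our use of reflections in \S\ref{s5} imitates the way Selmer groups are shrunk one prime at a time, as in \cite{mr}.

\section{Notation}\label{s1}

Throughout, $p$ is odd, $q$ is a power of $p$, $\mu=\bigcup\mu_q$ and $G=Gal(\bar k/k)$. Cohomology with coefficients in $\mu_q$, $\mu$ or $\Z_p(1)$ is flat cohomology. For a morphism $S\to X$, we write $H^i(X,S;-)$ for the cohomology of the fibre of $R\Gamma(X,-)\to R\Gamma(S,-)$. We use the following facts.

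1) For $X$ smooth projective of dimension $d$ over $k$, the $\Z_p$-module
\[H^{2d-2}(X,\Z_p(d-1))=\varprojlim H^{d-1}(X,W_n\Omega^{d-1}_{\log})\]
is finitely generated and Pontryagin dual to $H^3(X,\mu)=H^3(X,\G_m)\{p\}$ \cite[\S1]{mi86}. Direct images are dual to inverse images and commute with cycle classes \cite{gros}.

2) Let $S$ be smooth over an $\F_p$-algebra $R$. Write $Z\Omega^i$ and $B\Omega^i$ for the closed and the locally exact relative forms, $\iota:Z\Omega^1\to\Omega^1$ for the inclusion, $C$ for the relative Cartier operator and $F^*$ for base change by the Frobenius of $R$. Let $\nu$ be the complex $C-F^*\iota:Z\Omega^1_S\to\Omega^1_{S^{(p)}}$. If $R$ is perfect, $H^i(S,\nu)=H^{i+1}(S,\mu_p)$ \cite[\S2]{ami}. If $S$ is a proper surface, then $C$ commutes with the trace, so
\begin{equation}\label{pair}
\iota y\cdot\iota y'=Cy\cdot Cy'\qquad(y,y'\in H^1(S,Z\Omega^1)).
\end{equation}
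In particular, if $y$ and $y'$ are killed by $C-F^*\iota$, then $a=\iota y\cdot\iota y'$ satisfies $a^p=a$. This is the cup product on $H^2(S,\mu_p)$.

3) A proper flat family of surfaces with constant $h^i(\sO)$ and formally smooth Picard functor has a formal Brauer group. It is a formal Lie group of dimension $h^2(\sO)$, whose Cartier module over a perfect field is $H^2(W\sO)$ \cite[II]{am}. Its height $h$, which we call the height of the surface, is upper semicontinuous. For a smooth such surface $S$ over an algebraically closed field, $h$ is finite if and only if $H^2(S,\mu_p)$ is finite \cite[IV.3.3]{ir}. In this case $H^i(S,\mu_q)$ and $H^{4-i}(S,\mu_q)$ are dual finite groups \cite{mi76}, and $H^2(S,\Z_p(1))$ has rank $b_2-2h$ \cite[II.5.12]{ill}.

Under \eqref{star}, the group $H^2(X_{\bar k},\mu_p)$ is finite. By 2), all global $1$-forms on $X$ are then closed.

In \S\S\ref{s2}--\ref{s4}, $X$ is a connected smooth projective \emph{threefold over $\bar k$} satisfying \eqref{star}, with a very ample line bundle $A$. A \emph{form of degree $m$} is a section of $A^m$. The integer $m$ is large, and the constants in $O(\cdot)$ do not depend on it. Only the relative sizes of the decimal exponents below matter.

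\section{Exact forms on nodal surfaces}\label{s2}

A \emph{grid} of $n$ points is obtained from three families of $\lceil n^{1/3}\rceil$ general hyperplane sections, by choosing one point in each of $n$ of their triple intersections (one member from each family).

\begin{lemma}\label{l1}
Fix an integer $a$ and a vector bundle $\mathcal E$ on $X$. Let $Z$ consist of at most $m^{2.9}$ points, which are general or form one or two grids. For $m$ large, the sections of $\mathcal E\otimes A^m$ separate $a$-jets along $Z\cup\{P,P'\}$, for any $P,P'\in X$.
\end{lemma}

\begin{proof}
For a point of a grid, consider the $(a+1)$-th power of the product of the hyperplanes which miss it. It is a unit there and has zero $a$-jet at the other points. So the ideal $\prod_{P\in Z}\fm_P^{a+1}$ is $O(|Z|^{1/3})$-regular. This is an open condition on $Z$, and it implies the lemma.
\end{proof}

Fix a finite affine cover $(U_i)$ of $X$, and a space of \v Cech cocycles mapping isomorphically onto $H^1(X,B\Omega^2)$. Let $f$ be a nonzero form, with divisor $Y$. Local sections of $\omega_Y$ are written $\Res(\eta/f)$. The Cartier operator acts on them, and a $2$-form $\beta$ restricts to $\beta|_Y=\Res(\beta\wedge df/f)$. Let $\sN(f)$ be the space of families $z=(\alpha,(\omega_i))$, where $\alpha$ is one of the chosen cocycles and
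\[\omega_i=\Res(\eta_i/f)\in H^0(U_i\cap Y,\omega_Y),\quad C\omega_i=0,\quad\omega_i-\omega_j=\alpha_{ij}|_Y.\]
We call $z$ \emph{constant} if it comes from $H^0(X,B\Omega^2)$. We say that $z$ \emph{vanishes} at a singular point $P$ of $Y$ if $\eta_i(P)=0$. This does not depend on $i$, and it holds if $z$ is constant.

If $f$ varies over a discrete valuation ring, the same linear equations define a module whose reduction injects into $\sN(f_0)$, where $f_0$ is the special value of $f$. So $\dim\sN(f)$ is upper semicontinuous. If $H^0(X,B\Omega^2)$ injects into $\sN(f_0)$, a subspace containing the constants has a limit of the same dimension modulo constants.

\begin{lemma}\label{l2}
If $f$ has degree $m$ and is divisible by $m-e$ general linear forms, then $\dim\sN(f)=O((e+1)m^2)$.
\end{lemma}

\begin{proof}
The $m-e$ hyperplane sections have $A^3\binom{m-e}3$ triple points. After increasing $e$ by a constant, these impose independent conditions on $H^0(\omega_X\otimes A^m)$: multiply the product of all but three of the linear forms by sections of $\omega_X\otimes A^{e+3}$. By B\'ezout's theorem, the residual factor of $f$ vanishes at $O(em^2)$ of the triple points. At any other one, $f=uvw$ in local coordinates, and $C\Res(\eta/f)=0$ forces $\eta$ to vanish there. Finally $h^0(\omega_Y)=A^3m^3/6+O(m^2)$.
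\end{proof}

\begin{prop}\label{p1}
There is an integer $m_1$ such that the following holds for all $m=3^im_1$. Let $Z$ be a general set of points with $m^{2.7}\le|Z|\le m^{2.8}$. For $f$ outside a subset of codimension $2$ in the space of forms of degree $m$ singular along $Z$, any element of $\sN(f)$ which vanishes at $m^{2.7}$ or more points of $Z$ is constant.
\end{prop}

\begin{proof}
By symmetry we need only consider vanishing at the first $\lceil m^{2.7}\rceil$ points of $Z$. Let $d(m)$ be the dimension, modulo constants, of the space of such elements for general $(Z,f)$, maximised over the allowed values of $|Z|$. It suffices to show that, for $m$ large:
\begin{itemize}
\item[(A)] if $d(m)=0$, the conclusion of the proposition holds in degree $3m$;
\item[(B)] $d(3m)\le\max(d(m)-1,0)$.
\end{itemize}
We degenerate to a union of three surfaces. There are five steps.

1) \emph{The configuration.} A \emph{contact} is a point $P$ with two germs of surfaces modulo $\fm_P^{24}$, whose equations are $w=uv$ and $w=-uv$ in suitable coordinates. A configuration consists of:
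\begin{itemize}
\item a set $Z_1$ of $\lceil m^{2.7}\rceil+1$ points;
\item two sets $Q_{12},Q_{13}$ of $\lceil m^{2.05}\rceil$ contacts, and one contact $Q_{23}$;
\item forms $h_1,h_2,h_3$ of degree $m$, with divisors $H_a$, such that $H_1$ is singular along $Z_1$, and $H_a$, $H_b$ contain respectively the two germs of each contact in $Q_{ab}$;
\item sets $Z_{ab}$ of $\lceil m^{2.69}\rceil$ points on $\Gamma_{ab}=H_a\cap H_b$, and at most $(3m)^{2.8}$ spare points on $\Gamma_{12}$.
\end{itemize}
We only allow sets of points satisfying the conclusion of Lemma~\ref{l1}. The configurations then form a vector bundle over an irreducible variety.

Take a general configuration, and let $h_3$ move in a general pencil while the other data stay fixed. We claim that for \emph{every} member of the pencil:
\begin{itemize}
\item[(i)] the $H_a$ are normal and the $\Gamma_{ab}$ are distinct integral curves; $H_3$ contains at most one point of $Z_1\cup Q_{12}$, and is singular at no more than one contact;
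\item[(ii)] for $a\in\{1,b\}$, an element of $\sN(h_a)$ with $\alpha=0$ which is zero at all but one of the points of $Q_{1b}$ is zero;
\item[(iii)] an element of $\sN(h_1h_2h_3)$ which vanishes on $Z_{ab}$ vanishes on $\Gamma_{ab}$.
\end{itemize}
We must see that each fails only in codimension $\ge2$, for general $Z_1$, $Q_{ab}$, $h_1$, $h_2$. For (i) and (ii) we may forget the $Z_{ab}$, which range over products of curves.

By Lemma~\ref{l1}, the $h_3$ for which $H_3$, $\Gamma_{13}$ or $\Gamma_{23}$ has an unprescribed singularity form, up to codimension $2$, finitely many divisors. The general point of each is a general member of a subsystem defined by one more local condition, and Bertini's theorem applies to it. Off these divisors the curves have a simultaneous normalisation. This gives (i).

For (ii) and (iii) we use the following count. Given an $r$-dimensional space of sections of a line bundle on an integral variety, the $n$-tuples of points on which some nonzero section vanishes have codimension $>n-r$.

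Now $\dim\sN(h)=O(m^2)$ outside codimension $2$ among all forms of degree $m$, since Lemma~\ref{l2} applies to a whole pencil of products of linear forms. The same bound holds for the general $h_1$, by specialising $Z_1$ to a grid. It also holds for the general $h_3$ which is singular at one contact, by specialising to a product of linear forms in which one factor through that point is repeated $24$ times. In each case the (remaining) contact points vary freely on the surface. This gives (ii).

For (iii), specialise $Z_1$ to a grid and the contact points to a second grid. Take for $h_a$ the $24$-th power of the product of the hyperplanes of the second grid, times further linear forms; for $h_1$ these include the hyperplanes of the first grid. Let one linear factor of $h_3$ move in a pencil. Lemma~\ref{l2} gives $\dim\sN(h_1h_2h_3)=O(m^{2+2.05/3})=o(m^{2.69})$ along the whole pencil, hence outside codimension $2$. This gives (iii).

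2) \emph{Colliding nodes.} At a contact, consider in the plane $w=0$ the four lines
\[u=0,\quad v=0,\quad u=\lambda v+\epsilon,\quad v=\lambda u+\epsilon,\]
with equations $l_1,\dots,l_4$. The surface $w^2=l_1l_2l_3l_4$ is singular at their six intersection points, which do not lie on a conic. Let $\epsilon$, then $\lambda$, tend to $0$. The six points tend to the scheme with ideal $(w)+\fm_P^3$. The union of their first infinitesimal neighbourhoods tends to a scheme of length $24$, whose ideal contains $w^2-u^2v^2$ and $\fm_P^{24}$.

Specialise the general set $Z$ for the degree $3m$ to the union of $Z_1$, the $Z_{ab}$, six points colliding in this way at each contact, and spare points. There are fewer than $(3m)^{2.7}$ points which are not spare, and we put them first. By Lemma~\ref{l1}, the limit of the space of forms singular along $Z$ is the space of all forms vanishing on the limit scheme. It contains our pencil $h_1h_2h_3$.

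3) \emph{Limits.} Let $z\in\sN(h_1h_2h_3)$ be a limit of elements vanishing at the first $\lceil(3m)^{2.7}\rceil$ points of $Z$. By (iii) it vanishes on the $\Gamma_{ab}$. By (i) it is therefore a triple $z_a\in\sN(h_a)$ with a common cocycle $\alpha$. The element $z_1$ vanishes on $Z_1-H_3$.

Consider a contact in $Q_{ab}$ at which $H_a$ and $H_b$ are smooth and the third surface is absent. There $\eta=\eta_ah_b+\eta_bh_a$, and
\[\eta\equiv\pm(\eta_a(P)-\eta_b(P))\,uv\mod(w)+\fm_P^3.\]
By 2), $z_a$ and $z_b$ \emph{agree} at this contact: in a given chart $U_i$, they have the same value on the common tangent plane.

4) \emph{Proof of} (A). If the conclusion fails, the bad set meets the generic pencil of forms singular along the generic $Z$. Specialising this pencil to ours, we get a nonconstant limit $z$ on some member. As $d(m)=0$, $z_1$ is constant. After subtracting a constant, $z_1=0$ and $\alpha=0$. Then $z_2=z_3=0$ by (ii), a contradiction.

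5) \emph{Proof of} (B). Take $h_3$ general. By (ii), a triple as in 3) is determined by $z_1$. It suffices to show that, for fixed general $(Z_1,h_1)$, an element $z_1$ which extends to such a triple for general values of the other data is constant.

Let $\P$ be the bundle of tangent planes of $X$. Let $J$ be the variety of triples $(Q,H,P)$, where $Q$ is a sequence of $\lceil m^{2.05}\rceil$ general points of $H_1$, $H$ is a surface of degree $m$ tangent to $H_1$ along $Q$, and $P\notin Q$ is a smooth point of $H$. The map $J\to\P$ given by $T_PH$ is smooth with irreducible fibres. For general $(Q,H)$ there is a unique $z_H\in\sN(H)$ with cocycle $\alpha$ which agrees with $z_1$ on $Q$.

In the chart $U_i$, the value $z_H(P)$ is a rational section of a line bundle on $J$. Agreement at $Q_{23}$ says that its two inverse images on $J\times_\P J$ are equal. So it descends to a rational section $\beta_i$ on $\P|_{U_i}$.

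This section has no polar divisor. Indeed, for fixed $Q$ the inverse image of a prime divisor of $\P$ is an irreducible divisor in the variety of pairs $(H,P)$. It is not a union of whole surfaces $H$, since tangent planes can be prescribed at two points. So it meets the general $H$, where $z_H$ is regular. Thus $\beta_i$ is a $2$-form on $U_i$. We have $\beta_i-\beta_j=\alpha_{ij}$, and $C(\beta_i|_H)=0$ for all $H$ tangent to $H_1$ along $Q$.

By Lemma~\ref{l1} these $H$ have arbitrary $2p$-jets at any point off $Q$. In the restriction of $\beta_i$ to $w=\lambda u^{p-1}v^{p-1}$, the coefficient of $u^{p-1}v^{p-1}du\wedge dv$ is an affine function of $\lambda$, whose slope is the value of $d\beta_i$ at the origin. Hence $d\beta_i=0$. Then $C\beta_i$ restricts to zero on every $H$, so $\beta_i$ is exact. It follows that $\alpha=0$ and that the $\beta_i$ glue to some $\beta\in H^0(X,B\Omega^2)$. By (ii), $z_1=\beta|_{H_1}$.
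\end{proof}

\section{Finiteness of the height}\label{s3}

Fix a large $m=3^im_1$ and a general set $Z_{\max}$ of $\lfloor m^{2.8}\rfloor$ points. For $Z\subset Z_{\max}$, let $X_Z$ be the blow-up of $X$ along $Z$, and let $L$ be $A^m$ minus twice the exceptional divisor. Let $B=B_Z=|L|$, and let $\Sigma\subset B$ be the discriminant. Put $c=|Z|+1$.

By Lemma~\ref{l1}, $L$ is very ample and $\Sigma$ is a prime divisor. At its generic point the universal surface has one singularity, with local equation $uv=w^2-t$ for a uniformiser $t$. Outside codimension $2$, a member of $B$, viewed in $X$, has nodes along $Z$ and is smooth elsewhere, except that one node may become an $A_2$ point or one more node may appear. We call these members \emph{admissible}. If $Z\subset Z'$, then $B_{Z'}\subset B_Z$.

\begin{lemma}\label{l3}
Let $Z\subset Z'\subset Z_{\max}$. Let $f\in B_{Z'}$ be admissible, $Y\subset X_Z$ its divisor and $S$ the minimal resolution of $Y$. Put
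\[\sH=H^2(X_Z,S;\Omega^1),\qquad\sZ=H^2(X_Z,S;Z\Omega^1).\]
a) The cohomology of $(X_Z,S)$ vanishes in degrees $\le1$ for $\Omega^1$ and $Z\Omega^1$, and in degrees $\le2$ for $\sO$ and $\mu_q$. Moreover
\[H^3(X_Z,S;\mu_p)=\{z\in\sZ\mid Cz=F^*\iota z\}.\]
b) The kernel of $\iota:\sZ\to\sH$ is $\sN(f)$ modulo constants.\\
c) If $Y$ is smooth, $\sH$ injects into $H^3(X_Z,L^{-2})$.
\end{lemma}

\begin{proof}
The bundles $L^{-1}$, $L^{-2}$ and $\Omega^1\otimes L^{-1}$ have no cohomology in degrees $\le2$. Indeed, their Serre duals have no higher direct images on $X$, by Bott's formula on the exceptional planes, and their direct images are acyclic by Lemma~\ref{l1} and Serre vanishing. There is an exact sequence
\begin{equation}\label{jet}
0\to L^{-2}\to\mathcal P\to\Ker(\Omega^1_{X_Z}\to\Omega^1_Y)\to0,
\end{equation}
where $\mathcal P$ is the bundle of $1$-jets of $L^{-1}$ and the first map is locally $(f,-df)$. This gives c).

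On $X_Z-\operatorname{Sing}Y$, the $H^0$ of the third term is zero. Its $H^1$ consists of the functionals on the Tjurina algebras of $Y$ which kill $H^0(\omega_{X_Z}\otimes L^2)$, so it is zero by Lemma~\ref{l1}. Thus restriction to the smooth locus of $Y$ is bijective on $H^0(\Omega^1)$ and injective on $H^1(\Omega^1)$. It factors through $S$, whence a) for $\Omega^1$. The case of $\sO$ holds because the singularities are rational. The rest of a) follows from the sequences $\sO\to F_*\sO\to B\Omega^1$ and $B\Omega^1\to Z\Omega^1\to\Omega^1$, and from \S\ref{s1}.

By a), $\Ker\iota=H^1(X_Z,S;B\Omega^2)$. Blowing up a point does not change the cohomology of $B\Omega^2=\Omega^1/Z\Omega^1$, and $\omega_S$ is the inverse image of the dualising sheaf of the divisor of $f$ in $X$. This gives b).
\end{proof}

In particular $S$ has the same formal Picard group and the same $1$-forms as $X$. In a smooth family of such surfaces over a discrete valuation ring, $H^1(S,\Omega^1)$ is therefore free and commutes with base change. The modules $\sH$ and $\sZ$ are free and their reductions inject into those of the special fibre, since they are the lowest cohomology groups of perfect complexes. The boundary map
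\[\rho:H^1(S,\Omega^1)\to\sH\]
has kernel and cokernel of dimension $O(c)$, and so does its analogue for $Z\Omega^1$.

We call $z\in\sZ$ \emph{polar} if $\iota z=0$. If a solution of $Cz=F^*\iota z$ over a valued field has a pole, then $\iota z$ has a pole of smaller order, so the leading term of $z$ is polar. A polar class maps to $H^1(X_Z,S;\Omega^2)$. Its product with the Kodaira--Spencer class of a tangent vector $\partial$ to the base is written $\theta_\partial z\in\sH$. This lies in the image of $\rho$, because $X_Z$ does not move.

Let now $D\neq\Sigma$ be an irreducible closed subvariety of $B$ of codimension $\le1$, and let $S$ be the surface over $\bar k(D)$.

\begin{lemma}\label{l4}
Let $\sW_0\subset H^1(S,\Omega^1)$ and $\sW\subset\sH$ be subspaces such that $\sW$ contains $\rho\sW_0$ with codimension $O(c)$. Let $z$ be polar, with $Cz\in F^*\sW$, and let $\Theta:T_B\otimes\bar k(D)\to H^1(S,\Omega^1)$ be a linear lift of $\partial\mapsto\theta_\partial z$. Then, for $\partial$ in a subspace of codimension $O(c)$, we have $\Theta(\partial)=\iota y$ for some $y\in H^1(S,Z\Omega^1)$ with $Cy\in F^*\sW_0$.
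\end{lemma}

\begin{proof}
The Gauss--Manin connection acts on the cohomology $H^3$ of $(X_Z,S)$ with values in the truncated de Rham complex $\sO\to Z\Omega^1$. This group contains $\sZ$, by Lemma~\ref{l3} a). The map $C$ from it to $F^*\sH$ is horizontal for the canonical connection of $F^*\sH$, which preserves $F^*\sW$ \cite[\S3]{katz}.

Let $\partial$ be tangent to $D$. Since $\iota z=0$, Griffiths transversality gives $\nabla_\partial z\in\sZ$ and $\iota\nabla_\partial z=\theta_\partial z$. We also have $C\nabla_\partial z\in F^*\sW$. Each of the following is then a linear condition of codimension $O(c)$ on $\partial$: that $\nabla_\partial z$ lift to some $y\in H^1(S,Z\Omega^1)$, chosen linearly in $\partial$; that $Cy\in F^*\sW_0$; that $\iota y=\Theta(\partial)$.
\end{proof}

Let $Z\subset Z'\subset Z_{\max}$ with $|Z'|\ge m^{2.7}$. Choose a general closed point $f$ of a component of $D\cap B_{Z'}$. This component has codimension $\le1$ in $B_{Z'}$, so $f$ is admissible and satisfies Proposition~\ref{p1}.

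By Lemma~\ref{l1}, $B$ is versal at $f$ for the singularities of $Y\subset X_Z$. Hence there is a regular finite extension $\tilde\sO$ of $\hat\sO_{B,f}$, \'etale off $\Sigma$, over which the family has a simultaneous resolution $\sS$ in algebraic spaces \cite{artin}. At a node $P$ one replaces $uv=w^2-t_P$ by a small resolution of $uv=w^2-s_P^2$. Its exceptional curve $E_P$ exists over the divisor $s_P=0$. Let $T$ be the tangent module of $\tilde\sO$.

\begin{lemma}\label{l5}
Let $z\ne0$ be a polar class over $\bar k(D)$. Let $\tilde\sO\to R$ be a local homomorphism to a discrete valuation ring whose generic point lies over that of $D$, and rescale $z$ to be primitive over $R$. Let $\Theta:T\otimes R\to H^1(\sS_R,\Omega^1)$ be a linear lift of $\partial\mapsto\theta_\partial z$. On the closed fibre and modulo $\Ker\rho$, the image of $\Theta$ contains $[E_P]$ for at least $|Z'-Z|-m^{2.7}-1$ nodes $P\in Z'-Z$.
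\end{lemma}

\begin{proof}
The reduction of $z$ is a nonconstant element of $\sN(f)$. By Proposition~\ref{p1} it vanishes at fewer than $m^{2.7}$ points of $Z'$. Let $P\in Z'-Z$ be a node where it does not vanish, so that $\omega_i$ generates $\Omega^2$ near $E_P$.

The first order deformation $\partial/\partial s_P$ is trivial off $E_P$, compatibly with the map to $X_Z$, and nontrivial near $E_P$. Its product with $z$ is thus the image of a nonzero class in $H^1_{E_P}(\Omega^1)$. This group is a line, and it is generated by $[E_P]$ since $E_P^2=-2\neq0$.
\end{proof}

\begin{prop}\label{p2}
Suppose that $|Z|\le3m^{2.7}$.\\
a) For $D$ as above and $\sW_0\subset H^1(S,\Omega^1)$ totally isotropic, every polar class $z$ with $Cz\in F^*\rho\sW_0$ is zero.\\
b) The height is finite at all points of codimension $\le1$ of $B$.
\end{prop}

\begin{proof}
a) Suppose $z\neq0$, and take $Z'=Z_{\max}$. By Lemma~\ref{l4} and \eqref{pair}, the bilinear form $\Theta(\partial)\cdot\Theta(\partial')$ has rank $O(c)$ at the generic point of $R$. By Lemma~\ref{l5} it has rank at least $m^{2.8}-O(m^{2.7})$ at the closed point. This is absurd.

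b) The divisor $\Sigma$ contains $B_{Z\cup\{P\}}$ for $P\in Z_{\max}-Z$, and a) also holds for $Z\cup\{P\}$. So it suffices to consider $D\ne\Sigma$. Let $U$ be the identity component of the group scheme $\Ker(C-F^*\iota)\subset H^1(S,Z\Omega^1)$ over $\bar k(D)$. Let $\sW_0$ be the smallest subspace through which the morphism $\iota|_U$ factors. The function $\iota y\cdot\iota y'$ on the connected scheme $U\times U$ satisfies $a^p=a$, so it is zero. Thus $\sW_0$ is totally isotropic.

If the height is infinite, $\dim U>0$. The map $U\to\sZ$ has finite kernel by \eqref{star}, so it has a pole at some place of a function field over the algebraic closure of $\bar k(D)$. The leading term is a nonzero polar class $z$ with $Cz\in F^*\rho\sW_0$. These conditions are linear over $\bar k(D)$, so we contradict a).
\end{proof}

\begin{prop}\label{p3}
There is a subset $Z\subset Z_{\max}$ with $|Z|=O(m^2)$ such that the height has the same finite value at the generic points of $B$ and of $\Sigma$.
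\end{prop}

\begin{proof}
By Proposition~\ref{p2}, there is a fixed $m_2=3^jm_1$ such that the general surface of degree $m_2$ has finite height. Let $Y_0$ be the union of $m/m_2$ such surfaces in general position. Resolve $\sO_{Y_0}$ and $W\sO_{Y_0}$ by the corresponding sheaves on the components, double curves and triple points. This shows that the $H^i(Y_0,W\sO)$ are finitely generated. The quantity
\[\textstyle\sum_i(-1)^i\bigl(\operatorname{rk}H^i(W\sO)-h^i(\sO)\bigr)\]
is additive. It is zero for a point, and bounded for each of the $O(m^2)$ components and double curves. In degrees $\le1$ the cohomology of $Y_0$ is that of $X$. So $Y_0$ has height $p_g+O(m^2)$, where $p_g=h^2(\sO_{Y_0})$.

Specialise $Z_{\max}$ to a grid of triple points of $Y_0$; the proof of Lemma~\ref{l1} applies to such a grid. Let $h_n$ be the generic height on $B_Z$ when $Z$ consists of the first $n$ points. Resolving rational double points does not change the height, so semicontinuity gives
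\[p_g\le h_0\le h_1\le\dots\le h_{|Z_{\max}|}\le p_g+O(m^2).\]
Thus $h_n=h_{n+1}$ for some $n=O(m^2)$. The generic height on $\Sigma$ lies between these two numbers.
\end{proof}

\section{Vanishing cycles}\label{s4}

Fix $Z$ as in Proposition~\ref{p3}. Let $K=\bar k(B)$, let $S$ be the generic surface, and put $\bar S=S_{\bar K}$,
\[\Lambda=H^2(\bar S,\Z_p(1)),\qquad M=H^2(\bar S,\mu).\]
Let $\Lambda_X\subset\Lambda$ and $M_X\subset M$ be the corresponding groups of $X_Z$. By \eqref{star} they are the same over $\bar k$ and over $\bar K$.

Let $\zeta$ be a class in $H^3(X_Z,\mu_q)$ or $H^3(X_Z,\mu)$, represented by a cocycle. Write $\sT(\zeta)$ for the set of cochains on $\bar S$ with coboundary $\zeta$, modulo coboundaries. It is empty or a torsor under $H^2(\bar S)$. Its quotient by $H^2(X_Z)$ is the fibre of $H^3(X_Z,\bar S)$ over $\zeta$; here and below the pair is taken over $\bar K$.

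For a domain $R$, let $R^+$ be its absolute integral closure.

\begin{lemma}\label{l6}
Let $R$ be a complete Noetherian local domain over $\bar k$, with algebraically closed residue field. Let $\sS/R$ be a smooth proper family of surfaces as in Lemma~\ref{l3}, whose closed fibre $S_0$ has finite height. Then $H^2(\sS_{R^+},\mu_q)\to H^2(\sS_{R^+/\mathfrak p},\mu_q)$ is surjective for every prime $\mathfrak p$, and $H^3(\sS_{R^+},\mu_q)\to H^3(S_0,\mu_q)$ is injective.
\end{lemma}

\begin{proof}
Let $R'$ be a finite local $R$-algebra. The theorem on formal functions holds for $R\Gamma(\sS_{R'},\mu_q)$, by d\'evissage from the description of $R\Gamma(-,\mu_p)[1]$ as the fibre of $C-1$ on derived closed $1$-forms \cite{bo}. On the formal completion, the fibre of $R\Gamma(\G_m)\to R\Gamma(S_0,\G_m)$ has for cohomology the $R'$-points of $\hat\G_m$, $\widehat{\Pic}$ and $\widehat{\Br}$.

Multiplication by $q$ is finite and flat on these three formal groups. Their $R^+$-points are thus divisible. Hence
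\[H^3(\sS_{R^+},S_0;\mu_q)=0,\qquad H^2(\sS_{R^+},S_0;\mu_q)=\widehat{\Br}[q](R^+),\]
and likewise over $R^+/\mathfrak p$. Finally, an $R^+/\mathfrak p$-point of a finite flat $R^+$-scheme lifts, since each reduced irreducible component is a section.
\end{proof}

\begin{prop}\label{p4}
Fix a valuation of $\bar K$ above $\Sigma$, with inertia group $I$.\\
a) There is a class $\delta\in\Lambda$ with $\delta\cdot\delta=-2$ such that $I$ acts on each $H^2(\bar S,\mu_q)$ through a quotient of order $2$, by $s_\delta(x)=x+(x\cdot\delta)\delta$. It acts on $\sT(\zeta)$ through the same quotient.\\
b) Let $z\in H^3(X_Z,\bar S;\mu_p)$ lie over a class $\zeta$ defined over $\bar k$. If $z$ is fixed by $I$, the image of $\iota z$ in $H^3(X_Z,L^{-2})\otimes\sO_B(-2)\otimes\bar K$ is integral at this valuation.
\end{prop}

\begin{proof}
a) Let $\kappa$ be an algebraic closure of $\bar k(\Sigma)$, and $R=\kappa[[s]]$ with $s^2=t$. Let $\sY\subset X_Z\times\operatorname{Spec}R$ be the family. Let $\pi:\sS\to\sY$ be a small resolution, with special fibre $S_0$ and exceptional curve $E$. Consider
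\[H^2(S_0,\mu_q)\leftarrow H^2(\sS_{R^+},\mu_q)\to H^2(\bar S,\mu_q).\]
The first map is surjective by Lemma~\ref{l6}. The second is injective by the Kummer sequence, since restriction to the generic fibre is bijective on $\Pic$ and injective on $\Br$. The outer groups have the same order by \S\ref{s1}, 3), as the two surfaces have the same height and the same $H^1(\mu)$. So both maps are bijective. Let $\delta$ correspond to $[E]$.

If $\zeta$ dies on $\bar S$, it dies on $S_0$, because on both it is detected by pairing with $H^1(X_Z,\mu_q)$. It then dies on $\sS_{R^+}$ by Lemma~\ref{l6}, so $\sT(\zeta)$ is identified with its analogue for $S_0$. Hence $I$ acts everywhere through $s\mapsto-s$.

This involution exchanges the two small resolutions and is the identity on $S_0-E$. Over the complete local ring of the node, $H^2(\mu_q)$ of either resolution is $\Pic/q$ of the punctured spectrum, by formal functions. The degrees on the two exceptional curves are opposite on this group. Therefore the specialisations of $x$ and of its conjugate agree off $E$ and have opposite degrees on $E$. They differ by a multiple of $[E]$, which must be $(x\cdot\delta)[E]$.

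b) By the above, $z$ extends over $R^+$. Since $E$ maps to a point of $X_Z$, the degree on $E$ is defined on relative classes. The same local argument shows that the involution changes its sign, so $z$ has degree $0$ on $E$.

Modulo $s$ the family is constant. Thus $\iota z$ has a degree $a\in R^+/s$ on $E$, and $a^p=a$. It follows that $a\in\F_p$, so $a=0$.

As $E$ has normal bundle $\sO(-1)^2$, the degree identifies $R^1\pi_*\Omega^1_{\sS/R}$ with $R/s$. The sheaf $\Omega^1_{\sY/R}$ has projective dimension $1$, hence depth $2$ at the node, so it equals $\pi_*\Omega^1_{\sS/R}$. Thus $\iota z$ comes from $H^2(X_Z,\sY;\Omega^1)\otimes R^+$. We conclude by \eqref{jet} over $R$.
\end{proof}

Let $\Delta$ be the set of these classes $\delta$, for all valuations above $\Sigma$. Let $N$ be the closed normal subgroup generated by their inertia groups.

\begin{thm}\label{t1}
Let $z\in H^3(X_Z,\bar S;\mu)$ lie over a class of $X_Z$ defined over $\bar k$. If $z$ is fixed by $N$, then $z=0$. In particular, an element of $M$ orthogonal to $\Delta$ belongs to $M_X$.
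\end{thm}

\begin{proof}
We may assume that $pz=0$. Then $z\in H^3(X_Z,\bar S;\mu_p)$. Its image in $H^3(X_{Z,\bar K},\mu_p)$ is again defined over $\bar k$, as $M_X/p$ is.

1) Let $\sW_0\subset H^1(S,\Omega^1)$ be the $K$-subspace of vectors orthogonal to all $\iota\delta$, $\delta\in\Delta$. We claim that $\iota z\in\sW\otimes\bar K$, where $\sW$ is the sum of $\rho\sW_0$ and a line defined over $K$.

Choose a finite, possibly inseparable, extension $K'/K$ over which $z$ and the finitely many $\delta\bmod p$ are defined as $\nu$-cohomology classes, and over which the image of $z$ on $X_Z$ comes from $\bar k$. Let $R=K'\otimes_KK'$. The class $z\otimes1-1\otimes z$ dies on $X_{Z,R}$, so it comes from some $y\in H^1(S_R,\nu)$.

At a $\bar K$-point of $R$, the image of $y$ is a difference of two conjugates of $z$, so it is fixed by $N$. Thus $(y\cdot\delta)\delta$ comes from $X_Z$, and is fixed by $s_\delta$. This forces $y\cdot\delta=0$. The element $a=\iota y\cdot\iota\delta$ of $R\otimes_KK'$ is therefore nilpotent. Since $a^p=a$, it is zero. So $\iota y\in\sW_0\otimes R$, and the image of $\iota z$ in $(\sH/\rho\sW_0)\otimes K'$ descends to $K$. This proves the claim.

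2) We show that $z\in\sZ\otimes\bar K$ has no pole above a prime divisor $D\ne\Sigma$. Let $\overline\sW_0$ and $\overline\sW$ be the limits of $\sW_0$ and $\sW$ at the generic point of $D$. Then $\overline\sW$ contains $\rho\overline\sW_0$ with codimension $O(c)$. The leading term of a pole is a nonzero polar class $z_0$ with $Cz_0\in F^*\overline\sW$. By linearity there is then such a class over $\bar k(D)$.

Take $Z'\supset Z$ with $|Z'-Z|=\lceil2m^{2.7}\rceil$, and let $f$, $\tilde\sO$, $\sS$ be as before Lemma~\ref{l5}. The height at $f$ is finite, by Proposition~\ref{p2} b) applied to $Z'$. For each node $P\in Z'-Z$, choose a height one prime of $\tilde\sO^+$ above $s_P$. By Lemma~\ref{l6}, the class $[E_P]$ modulo this prime lifts to
\[\delta_P\in H^2(\sS_{\tilde\sO^+},\mu_p).\]
This prime gives a valuation of $\bar K$ above $\Sigma$. So the generic value of $\delta_P$ is the reduction of an element of $\Delta$, by the definition of $\delta$ in Proposition~\ref{p4}. Its value on the closed fibre is $[E_P]$.

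The $\iota\delta_P$ and their lifts to $Z\Omega^1$ are defined over a finite extension of $\tilde\sO$. Choose the ring $R$ of Lemma~\ref{l5} above this extension. At the generic point of $R$, the $\iota\delta_P$ are orthogonal to $\overline\sW_0$. For $y$ as in Lemma~\ref{l4}, applied to $z_0$, formula \eqref{pair} gives
\[\iota y\cdot\iota\delta_P=Cy\cdot F^*\iota\delta_P=0.\]
So the linear map $\partial\mapsto(\Theta(\partial)\cdot\iota\delta_P)_P$ has rank $O(c)=O(m^2)$. By Lemma~\ref{l5} its rank at the closed point is at least $m^{2.7}-O(m^2)$. This is absurd.

3) By 2) and Proposition~\ref{p4} b), the image of $\iota z$ in $H^3(X_Z,L^{-2})\otimes\sO_B(-2)\otimes\bar K$ is a regular section on the normalisation of $B$ in $K'$. Such a section is zero. So $\iota z=0$ by Lemma~\ref{l3} c), and then $Cz=0$. Proposition~\ref{p2} a), with $D=B$ and $\sW_0=0$, gives $z=0$.
\end{proof}

\section{Passage to a finite field}\label{s5}

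\begin{thm}\label{t2}
Let $X$ be a smooth projective variety of dimension $d$ over a finite field $k$ of odd characteristic $p$, satisfying \eqref{star}. For every nonzero $\xi\in H^3(X,\mu)$ there are a smooth projective surface $S$ satisfying \eqref{star}, over a finite extension of $k$, and a morphism $S\to X$ such that $\xi|_S\ne0$. Equivalently, the direct images of the groups $H^2(S,\Z_p(1))$ generate $H^{2d-2}(X,\Z_p(d-1))$.
\end{thm}

\begin{proof}
The equivalence is \S\ref{s1}, 1). The proof has five steps.

1) \emph{Reductions.} We may assume that $X$ is geometrically connected and, after multiplying by a projective space, that $d\ge3$. Extensions of $k$ of degree prime to $p$ do not kill $\xi$. So we may assume that $G$ acts through a pro-$p$ group on $M_X=H^2(X_{\bar k},\mu)$ and on $\Lambda_X=H^2(X_{\bar k},\Z_p(1))$.

The quotient of $\Br(X)\{p\}$ by its maximal divisible subgroup is finite. Represent generators of it by Severi--Brauer schemes \cite{dj}, and let $X'$ be their fibre product over $X$. Since $H^1(X,\Z)=0$, the Leray spectral sequence shows that $H^3(X,\G_m)$ injects into $H^3(X',\G_m)$ and that $\Br(X')\{p\}$ is divisible. Our assumptions pass to $X'$, and we replace $X$ by it. Now $H^2(X,\mu)$ is divisible and $H^3(X,\Z_p(1))$ is torsion-free. By Hochschild--Serre,
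\begin{equation}\label{div}
M_X^G\text{ is divisible and }(\Lambda_X)_G\text{ is torsion-free.}
\end{equation}

If $d\ge4$ and $X'$ is a smooth hypersurface section of large degree, then $H^i(X,X';\mu_q)=0$ for $i\le3$, as in Lemma~\ref{l3} (see also \cite{cz}). So we may assume that $d=3$. Choose $Z$ as in \S\ref{s4}, with points rational over an extension of degree prime to $p$; this is possible by Lang--Weil. Pass to this extension and to $X_Z$. The class $\xi$ remains nonzero, and \eqref{div} remains true because $G$ acts through a pro-$p$ group.

2) \emph{Monodromy.} Over a dense open subset $B^0\subset B-\Sigma$, defined over $k$, the groups $H^j(Z\Omega^1)$ and $H^j(\Omega^1)$ of the fibres form vector bundles. The maps $C-F^*\iota$ between them are isogenies at the generic point, since the flat cohomology of $\bar S$ is finite. After shrinking $B^0$ and passing to its perfection, they are finite \'etale. So the cohomology of the fibres with coefficients in $\mu_p$, and hence in every $\mu_q$, is locally constant and commutes with base change.

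If $\xi$ is nonzero on $\bar S$, it is nonzero on every closed fibre and we are done. Otherwise $\sT=\sT(\xi)$ is an $M$-torsor with a continuous action of $\Pi=\pi_1(B^0)$. For a closed point $b\in B^0$, the class $\xi|_{S_b}$ is zero if and only if a Frobenius element at $b$ has a fixed point in $\sT$.

By the hard Lefschetz theorem \cite{km}, $\Lambda\otimes\Q_p$ is the orthogonal sum of $\Lambda_X\otimes\Q_p$ and a nondegenerate space $V$, which contains $\Delta$. By Lemma~\ref{l3}, $\Lambda/\Lambda_X$ is a lattice in $V$. By Theorem~\ref{t1}, $\Delta$ spans $V$. As $p$ is odd, the involution $s_\delta$ has a fixed point in $\sT$. It is thus given by
\[s_\delta(x)=x+\ell_\delta(x)\delta,\qquad\ell_\delta(x+y)=\ell_\delta(x)+y\cdot\delta\in\Q_p/\Z_p,\]
for $x\in\sT$ and $y\in M$.

3) \emph{Multiplying by a reflection.} Let $g\in\Pi$ and $\delta\in\Delta$.

(a) If some $v\in\Lambda^g$ has $v\cdot\delta\in\Z_p^*$, then $M^{gs_\delta}=M^g\cap\delta^\perp$. To see this, pair the equation $(g-1)x=-(x\cdot\delta)g\delta$ with $v$. Likewise $V^{gs_\delta}=V^g\cap\delta^\perp$ if $\delta$ is not orthogonal to $V^g$.

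(b) Suppose that $V^g=0$, and put $v=(1-g)^{-1}g\delta$. Then $g^{-1}v=v+\delta$. Taking squares gives $v\cdot\delta=1$, so $gs_\delta$ fixes $v$. The fixed points of $gs_\delta$ in $V$, $M$ or $\sT$ are exactly the $x_0+av$, where $a\in\Q_p$ and $x_0$ is fixed by both $g$ and $s_\delta$. Indeed, if $x$ is fixed and $s_\delta x=x+a\delta$, then $x-av$ is fixed by both.

4) \emph{An element without fixed points.} Consider the elements $g\in\Pi$ which map to the Frobenius of $k$. By (a), some of them have $V^g=0$. Among these, choose $g$ such that the finite group $M^g/M_X^G$ has minimal order. We claim that this group is trivial.

If not, Theorem~\ref{t1} gives some $\delta$ which is not orthogonal to $M^g$. Put $g'=gs_\delta$, and let $\bar v$ generate the rank one module $(\Lambda/\Lambda_X)^{g'}$. Its image in $(\Lambda_X)_G$ is torsion, hence zero by \eqref{div}. So it lifts to some $v'\in\Lambda^{g'}$.

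The element $v'/p\in M$ is not in $M_X$. Otherwise it would lie in the divisible group $M_X^G$, hence come from $\Lambda_X\otimes\Q_p$, and $\bar v$ would be divisible by $p$. By Theorem~\ref{t1} there is therefore some $\delta'\in\Delta$ with $v'\cdot\delta'\in\Z_p^*$.

Put $g''=g's_{\delta'}$. By (a) and (b), $V^{g''}=0$ and
\[M^{g''}=\bigl((M^g\cap\delta^\perp)+\Q_pv\bigr)\cap\delta'^\perp.\]
The image of $\Q_pv$ in $M/M_X$ is a quotient of $\bar v\otimes\Q_p/\Z_p$, and $\delta'$ maps it isomorphically onto $\Q_p/\Z_p$. So $M^{g''}/M_X^G$ is no larger than $(M^g\cap\delta^\perp)/M_X^G$. This contradicts minimality and proves the claim.

If $\sT^g$ is empty, put $\gamma=g$. Otherwise $\sT^g=x_0+M_X^G$ for some $x_0$. Suppose that $x_0$ is fixed by $N$. By Theorem~\ref{t1} it then comes from a trivialisation of $\xi$ on $X_{Z,\bar k}$. This trivialisation is fixed by Frobenius, so $\xi=0$, which is excluded. Hence $\ell_\delta(x_0)\ne0$ for some $\delta$, and we put $\gamma=gs_\delta$. In both cases, by (b),
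\[\sT^\gamma=\emptyset,\qquad\dim V^\gamma\le1.\]

5) \emph{\v Cebotarev.} Fix $x\in\sT$. The subgroup $(\gamma-1)M$ is the annihilator of $\Lambda^\gamma$. So there is some $v\in\Lambda^\gamma$ with $(\gamma x-x)\cdot v\ne0$.

Let $\gamma'\in\Pi$ be close to $\gamma$. It has the same invariants on $\Lambda_X$, since its degree is prime to $p$. We have $\dim V^{\gamma'}\le\dim V^\gamma\le1$, and the two dimensions have the same parity because $\det(-g\mid V)=(-1)^{\dim V^g}$ for orthogonal $g$. So they are equal.

The kernel of $\gamma'-1$ on $\Lambda$ modulo torsion therefore varies continuously. As the torsion of $\Lambda$ is finite, $\gamma'$ fixes some $v'\in\Lambda$ close to $v$. Then $(\gamma'x-x)\cdot v'\ne0$, so $\sT^{\gamma'}=\emptyset$. By \v Cebotarev's theorem we may take for $\gamma'$ a Frobenius element at a closed point $b\in B^0$. The surface $S_b$ satisfies \eqref{star}, and $\xi|_{S_b}\ne0$.
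\end{proof}

\begin{thm}\label{t3}
Let $k$ be a finite field of odd characteristic $p$. The following are equivalent.\\
a) The Tate conjecture for divisors holds for the smooth projective surfaces satisfying \eqref{star} over the finite extensions of $k$.\\
b) The map $CH_1(X)\otimes\Z_p\to H^{2d-2}(X,\Z_p(d-1))$ is surjective for all smooth projective $X$ satisfying \eqref{star} over these fields.
\end{thm}

\begin{proof}
For a surface $S$, the Tate conjecture is equivalent to the finiteness of $\Br(S)\{p\}$ \cite{mi75}, hence to the surjectivity of $\Pic(S)\otimes\Z_p\to H^2(S,\Z_p(1))$. Apply Theorem~\ref{t2}.
\end{proof}

\begin{cor}\label{c1}
Assume a). Let $X$ be as in b), with a morphism to a smooth projective curve $\Gamma$ whose generic fibre $X_\eta$ is smooth and geometrically integral. If $X_\eta$ has a family of local zero-cycles of degree $1$ orthogonal to $\Br(X_\eta)$, then it has a zero-cycle of degree prime to $p$.
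\end{cor}

\begin{proof}
Suppose that all closed points of $X_\eta$ have degree divisible by $p$. Let $e\in H^3(\Gamma,\G_m)=\Q/\Z$ have invariant $1/p$. Its inverse image on $X$ dies on every curve, so it is zero by b) and duality.

Fix a place $w$. The class $e$ comes from some $e_w\in H^3_w(\Gamma,\G_m)$, which is the Brauer group of the henselian local field at $w$. The inverse image of $e_w$ in $H^3_{X_w}(X,\G_m)$ is thus the boundary of some $\mathfrak a\in\Br(X-X_w)$. The class $\mathfrak a-e_w$ extends over the henselian local ring at $w$, and $\mathfrak a$ extends at every other place. A class which extends is zero on local zero-cycles. So $\mathfrak a$ takes the value $1/p$ on every family of local zero-cycles of degree $1$.
\end{proof}

\begin{rk}
Let $X$ be a smooth complete intersection of dimension $\ge3$. Then $H^2(X_{\bar k},\mu)=\Q_p/\Z_p$, generated by the hyperplane class. The subgroup $H^1(G,\Q_p/\Z_p)$ of $H^3(X,\mu)$ pairs with a curve through its degree. Under a), $X$ therefore contains a curve of degree prime to $p$ defined over $k$, even if $p$ divides the degree of $X$.
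\end{rk}

The finiteness of $\Br(X_{\bar k})[p]$ is essential in Proposition~\ref{p2}. Without it the ample surfaces used here have infinite height, and Lemma~\ref{l6} no longer lifts the classes $[E_P]$.

\begin{qn}
Is Theorem~\ref{t2} true without \eqref{star}, and for $p=2$?
\end{qn}

\end{document}
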